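\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\numberwithin{equation}{section}
\title[Conformal dents]{Conformal dents and\\ unbounded total mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Z.~Wang recently proved that, on a compact connected manifold of
dimension $n\ge3$ with boundary, the scalar-flat metrics inducing any
given boundary metric have arbitrarily large total mean curvature.
We give a short proof. A rotationally symmetric dent in a Euclidean
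half-space has conformally flat boundary, and an exact formula shows
that its conformally weighted total mean curvature is positive.
We place many small dents side by side and solve one Dirichlet problem.
A single dent also yields Wang's small perturbations of the flat
half-cylinder.
\end{abstract}
\maketitle

\section{Introduction}

A lower bound for scalar curvature tends to limit how much mean
curvature a boundary can carry. The model statement is the theorem of
Shi--Tam \cite{ST}. Suppose that a compact three-manifold has
nonnegative scalar curvature, and that its boundary has positive Gauss
curvature and positive mean curvature. Then the total mean curvature of
each boundary component is at most that of its isometric image in $\R^3$.

A compact Riemannian manifold $(\Omega,g)$ is called a fill-in of its
boundary, equipped with the induced metric. Let $\nu$ be the outward
unit normal and $H_g$ the trace of $\nabla\nu$ along $\partial\Omega$,
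so that Euclidean balls have $H>0$. Put
\[
 \F(g)=\int_{\partial\Omega}H_g\,d\sigma_g .
\]
Gromov \cite[p.~232]{Gro} predicted that some upper bound survives when
all convexity assumptions are dropped.

\begin{conjecture}
Among the fill-ins of a closed manifold $(\Sigma,\gamma)$ whose scalar
curvature is at least a given constant, $\F$ is bounded from above.
\end{conjecture}

B\"ar \cite{BarLower} disproved this in every dimension $n\ge3$, using
warped products on a cylinder. Wang \cite[Theorem 1.2]{W} then showed
that it fails for every filling manifold and every boundary metric.

\begin{theorem}[Wang]\label{thm:universal}
Let $n\ge3$, let $\Omega$ be a smooth compact connected $n$-manifold
with $\partial\Omega\ne\emptyset$, and let $\gamma$ be a smooth metric
on $\partial\Omega$. Then $\Omega$ carries a sequence of smooth metrics
$g_N$ with
\[
 R_{g_N}=0,\qquad g_N|_{T\partial\Omega}=\gamma,\qquad
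 \F(g_N)\longrightarrow+\infty .
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. The proof in
\cite{W}, which is the only earlier one we know, computes a third
variation of $\F$ along scalar-flat metrics on a half-cylinder. It then
determines the asymptotics of the conformal factor, restores a product
end, and makes the resulting model depend smoothly on the boundary
metric. Finally it transplants this family at high frequency and
repairs the scalar curvature.

Our starting point is that only the \emph{conformal class} of the
boundary metric has to be preserved until the last step. This allows a
local model that is exactly flat and compactly supported, namely a
half-space with a rotationally symmetric dent. If $\alpha\ge0$ is the
slope angle of the dent, its contribution is
\[
 (n-2)\int_{\R^{n-1}}\frac{\alpha-\sin\alpha}{|x|}\,dx>0 .
\]
A dent of size $\lambda$ contributes a multiple of $\lambda^{n-2}$, and
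there is room for about $\lambda^{1-n}$ of them. One model serves for all
boundary metrics, and no variation formula or estimate for the conformal
factor is needed.

The same dent gives a short proof of the second theorem of \cite{W}.
Write $\T^{n-1}=(\R/2\pi\mathbb Z)^{n-1}$, and let $g_0$ be the flat
product metric on $M=[0,\infty)\times\T^{n-1}$, with $t$ the coordinate
on $[0,\infty)$.

\begin{theorem}[Wang]\label{thm:half}
Given $n\ge3$, $k\ge2$ and $\varepsilon>0$, there is a smooth metric $g$
on $M$, equal to $g_0$ for large $t$, such that
\[
 R_g\ge0,\qquad g|_{T\partial M}=g_0|_{T\partial M},\qquad
 \F(g)>0,\qquad \|g-g_0\|_{C^k(g_0)}<\varepsilon ,
\]
and $H_g$ takes both signs.
\end{theorem}

Some negative mean curvature is to be expected in such examples.
B\"ar \cite{Bar} and Frenck--Hanke--Hirsch \cite{FHH} bound $\F$ for spin
fill-ins once a lower bound for $H$ is also given.

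Several ideas below come from earlier work. From \cite{W} we keep the
overall plan: begin with an extension of positive scalar curvature,
repeat a small-scale gain in a boundary chart, and absorb the error in
scalar curvature by a Poincar\'e inequality before a final conformal
change. Covering a surface with many small dents is a device of
Dalphin--Henrot--Masnou--Takahashi \cite[Theorem 1.2]{DHMT} and Glaudo
\cite[Appendix A]{Gla}. They use it in Euclidean space to make the total
mean curvature \emph{negative}; here a conformal weight reverses the
sign. The conformal flatness of hypersurfaces of revolution is classical.

Apart from linear elliptic theory \cite{GT}, we quote one result, which
is also the starting point in \cite{W}. It is the extension theorem of
Shi--Wang--Wei \cite[Theorem 1.1]{SWW}: \emph{if $\Omega$ is a compact
manifold with nonempty boundary, every Riemannian metric on
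$\partial\Omega$ is induced by a metric of positive scalar curvature
on $\Omega$.}

The proof of Theorem~\ref{thm:universal} consists of
Sections~\ref{sec:dent} and~\ref{sec:universal}.
Section~\ref{sec:half} proves Theorem~\ref{thm:half} and is not used
elsewhere. We denote by $e$ the Euclidean metric on
$\R^n_+=\{(x,t):x\in\R^{n-1},\ t\ge0\}$, take
$\Delta=\operatorname{div}\nabla$, and set
\[
 q=\frac4{n-2},\qquad c_n=\frac{4(n-1)}{n-2}.
\]

\section{The conformal mechanism}\label{sec:dent}

For a smooth function $u>0$ one has the standard formulas
\begin{equation}\label{eq:conformal}
 R_{u^qg}=u^{-q-1}\bigl(-c_n\Delta_gu+R_gu\bigr),\qquad
 H_{u^qg}\,d\sigma_{u^qg}
 =\Bigl(\frac{c_n}2u\,\partial_\nu u+H_gu^2\Bigr)d\sigma_g .
\end{equation}
If $\Omega$ is compact and $u^qg$ is scalar-flat, Green's formula
therefore gives
\begin{equation}\label{eq:energy}
 2\F(u^qg)=\int_\Omega\bigl(c_n|du|_g^2+R_gu^2\bigr)\,dV_g
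 +2\int_{\partial\Omega}H_gu^2\,d\sigma_g .
\end{equation}
The right side is the quadratic form of the Yamabe problem with boundary
\cite{Esc}. When $g$ is flat, the first integral is nonnegative whatever
$u$ may be, and the second involves only the boundary values of $u$.
So we look for a flat model in which the second integral is positive.

\begin{lemma}\label{lem:dent}
There are a smooth flat metric $\bar g$ and a smooth function
$\varphi>0$ on $\R^n_+$, equal to $e$ and $1$ respectively outside
$\{|x|\le\frac12,\ t\le\frac12\}$, such that
\begin{equation}\label{eq:dent}
 \varphi^q\bar g|_{T\partial\R^n_+}=e|_{T\partial\R^n_+},\qquad
 b:=\int_{\partial\R^n_+}H_{\bar g}\,\varphi^2\,d\sigma_{\bar g}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha(r)\ge0$ be smooth, supported in $[\frac14,\frac12]$, and not
identically zero. Define
\[
 f(r)=\exp\int_r^\infty\frac{1-\cos\alpha(s)}s\,ds,\qquad
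 z(r)=\int_r^\infty f(s)\sin\alpha(s)\,ds .
\]
Both functions are constant for $r\le\frac14$, and $f=1$, $z=0$ for
$r\ge\frac12$. They satisfy
\[
 (rf)'=f\cos\alpha,\qquad z'=-f\sin\alpha .
\]
Write $x=r\omega$ with $\omega\in S^{n-2}$, and consider the smooth map
$F(x)=(f(r)x,\,z(r))$ into $\R^n$. Since
$\partial_rF=f\,(\cos\alpha\,\omega,\,-\sin\alpha)$, it induces the metric
\[
 f^2dr^2+(rf)^2d\omega^2=f^2|dx|^2 .
\]

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ near $0$ and
$\chi=0$ on $[\frac12,\infty)$. Put
\[
 \Phi(x,t)=(x,t)+\chi(t)\bigl(F(x)-(x,0)\bigr),\qquad
 \bar g=\Phi^*e,\qquad \varphi=f^{-(n-2)\chi(t)/2}.
\]
After multiplying $\alpha$ by a small positive constant, we may assume
that $\alpha<\pi/2$ and that $\Phi$ is $C^1$-close to the identity.
Then $\Phi$ is an immersion, so $\bar g$ is a flat metric. At $t=0$ we
have $\Phi=F$ and $\varphi^q=f^{-2}$. This proves the first identity
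in \eqref{eq:dent}.

At $t=0$ we also have $\partial_t\Phi=(0,1)$, so the outward unit normal
along $F$ is $\nu=(-\sin\alpha\,\omega,\,-\cos\alpha)$. Differentiating
$\nu$, we find the principal curvature $-\alpha'/f$ in the radial
direction and $-\sin\alpha/(rf)$ in the other $n-2$ directions. As
$\varphi^2=f^{2-n}$ and $d\sigma_{\bar g}=f^{n-1}dx$ on the boundary, the
powers of $f$ cancel:
\[
 H_{\bar g}\,\varphi^2\,d\sigma_{\bar g}
 =-\Bigl(\alpha'+(n-2)\frac{\sin\alpha}r\Bigr)dx .
\]
Passing to polar coordinates and integrating the first term by parts,
we obtain
\begin{equation}\label{eq:gain}
 b=(n-2)\,|S^{n-2}|\int_0^\infty(\alpha-\sin\alpha)\,r^{n-3}\,dr>0 .
 \qedhere
\end{equation}
\end{proof}

The weight $\varphi^2$ is essential. Without it, the same computation
produces the factor $\alpha\cos\alpha-\sin\alpha\le0$ in place of
$\alpha-\sin\alpha$. The expansion
$\alpha-\sin\alpha=\alpha^3/6+\cdots$ explains why the gain found
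in \cite{W} is cubic.

\section{One dent in the half-cylinder}\label{sec:half}

Identify $[-1,1]^{n-1}$ with a subset of $\T^{n-1}$, and extend $\bar g$
and $\varphi$ to $M$ by $g_0$ and $1$. We use three further properties,
all visible in the construction. First, $(\bar g,\varphi)\to(g_0,1)$
smoothly as $\alpha$ is scaled to zero. Second, $\varphi\le1$. Third,
$\varphi$ attains its minimum at the origin, where $\varphi<1$ and
$H_{\bar g}=0$.

\subsection{A scalar-flat metric with positive total mean curvature}

\begin{lemma}\label{lem:harmonic}
There are smooth $\bar g$-harmonic functions $u,v$ on $M$, with
$u=\varphi$ and $v=0$ on $\partial M$, and constants $c<1$ and $c'$,
such that $u-c$ and $v-t-c'$ are $O(e^{-t})$ together with all their
derivatives. The metric $u^q\bar g$ has $\F(u^q\bar g)\ge b$, and its mean
curvature at the origin is negative. Moreover, $u\to1$ in $C^k(M)$ as
$\alpha$ is scaled to zero.
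\end{lemma}

\begin{proof}
Every smooth function $\psi$ on $\partial M$ has a harmonic extension with
values in $[\min\psi,\max\psi]$. Indeed, solve the Dirichlet problem on
$[0,L]\times\T^{n-1}$ with the value $\min\psi$ at $t=L$, and pass to a
subsequential limit as $L\to\infty$. On $\{t\ge1\}$ the metric is $g_0$.
Fourier expansion there shows that the extension converges to a
constant, namely its average over any slice of this region, at the rate
$e^{-t}$ with all derivatives.

Let $u$ be this extension of $\varphi|_{\partial M}$. By the strong
maximum principle $u<1$ in the interior, so its limit $c$ is less
than $1$. By the Hopf lemma $\partial_\nu u<0$ at the origin, so
\eqref{eq:conformal} gives negative mean curvature there. Also, by
\eqref{eq:conformal} and Green's formula,
\[
 \F(u^q\bar g)=b+\frac{c_n}2\int_M|du|_{\bar g}^2\,dV_{\bar g}\ge b .
\]
The convergence $u\to1$ follows from $\min\varphi\le u\le1$ and the
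interior and boundary Schauder estimates on cylinders of unit length.

Finally, the last component $\tau=t+\chi z$ of $\Phi$, extended by $t$,
is $\bar g$-harmonic because $\Phi$ is a local isometry. Subtracting from
$\tau$ the bounded extension of $\tau|_{\partial M}$ gives $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}
Let $0<\varepsilon'<1$. Fix $\alpha$ so small that $\bar g-g_0$ and $u-1$
have $C^k$ norm less than $\varepsilon'$. Choose $y_0\in(c,1)$ and a smooth
concave nondecreasing function $\eta$ with $\eta(y)=y$ for $y\le y_0$ and
$\eta(y)=1$ for $y\ge2$. Take $T\ge2$ so large that $u<y_0$ and $v\ge0$
on $\{t\ge T\}$. For $s>0$ define
\[
 w=\begin{cases}u+sv,&t\le T,\\ \eta(u+sv),&t\ge T.\end{cases}
\]
If $s$ is small, the two expressions agree near $t=T$, and $w$ is smooth
and positive. It is superharmonic since $\eta$ is concave, and it equals
$1$ for large $t$ since $v\to\infty$. Thus $g=w^q\bar g$ has $R_g\ge0$,
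induces the same boundary metric as $g_0$, and equals $g_0$ for large $t$.

On $\{t\ge T\}$ we have $u\le w\le1$. The derivatives of $w$ of orders
$1,\dots,k$ are bounded there by $C(e^{-T}+s)$, with $C$ independent of
$T$ and of $s\le1$. On $\{t\le T\}$ we have $w\to u$ smoothly as $s\to0$.
Choosing first $T$ large and then $s$ small, we get
$\|w-1\|_{C^k}<\varepsilon'$. By Lemma~\ref{lem:harmonic}, a small $s$ also
gives $\F(g)>0$ and $H_g<0$ at the origin, so $H_g$ takes both signs.
For small enough $\varepsilon'$ we have $\|g-g_0\|_{C^k}<\varepsilon$.
\qed

\section{Arbitrary fillings}\label{sec:universal}

Fix $\bar g$, $\varphi$ and $b$ as in Lemma~\ref{lem:dent}. Let
$Q=[-1,1]^{n-1}\times[0,1]$, with bottom face $Q_0=Q\cap\{t=0\}$.
We insert the dent into a metric $h$ on $Q$ by setting
\[
 h^\sharp=\bar g+\varphi^{-q}(h-e).
\]
Then $h^\sharp=h$ and $\varphi=1$ near every face of $Q$ other than $Q_0$.
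By \eqref{eq:dent},
\begin{equation}\label{eq:sharp}
 \varphi^qh^\sharp|_{TQ_0}=h|_{TQ_0}.
\end{equation}
The next lemma says that the gain persists if $h$ is nearly Euclidean.
Here the $C^2$ norm of a tensor is the largest absolute value of its
coefficients and their partial derivatives up to order two.

\begin{lemma}\label{lem:box}
There is $\varepsilon>0$ with the following property. If
$\|h-e\|_{C^2(Q)}<\varepsilon$, then $g=h^\sharp$ is a Riemannian metric,
and for $u\in C^\infty(Q)$,
\begin{align}
 &\int_Q\bigl(c_n|du|_g^2+R_gu^2\bigr)\,dV_g\ge\int_Q|du|_g^2\,dV_g
 &&\text{if }u=0\text{ on }Q_0,\label{eq:coercive}\\
 &\int_Q\bigl(c_n|du|_g^2+R_gu^2\bigr)\,dV_g
 +2\int_{Q_0}H_gu^2\,d\sigma_g\ge b
 &&\text{if }u=\varphi\text{ on }Q_0.\label{eq:box}
\end{align}
\end{lemma}

\begin{proof}
As $h\to e$ in $C^2$, we have $g\to\bar g$ in $C^2$. Hence $g$ is
positive definite and uniformly equivalent to $e$ for small
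$\varepsilon$, and
\begin{equation}\label{eq:limits}
 \sup_Q|R_g|\longrightarrow0,\qquad
 \int_{Q_0}H_g\varphi^2\,d\sigma_g\longrightarrow b .
\end{equation}
Integrating the inequality
$u(x,t)^2\le2u(x,0)^2+2\int_0^1|\partial_tu(x,s)|^2\,ds$ over $Q$ gives
\[
 \int_Qu^2\,dV_g\le C\int_Q|du|_g^2\,dV_g+C\int_{Q_0}u^2\,dx ,
\]
with $C$ independent of $h$ and $u$. Put $\rho=C\sup_Q|R_g|$. Then
\[
 \int_Q\bigl(c_n|du|_g^2+R_gu^2\bigr)\,dV_g
 \ge(c_n-\rho)\int_Q|du|_g^2\,dV_g-\rho\int_{Q_0}u^2\,dx .
\]
By \eqref{eq:limits}, for small $\varepsilon$ we have
\[
 c_n-\rho\ge1,\qquad
 2\int_{Q_0}H_g\varphi^2\,d\sigma_g-\rho\int_{Q_0}\varphi^2\,dx\ge b .
\]
Both assertions follow.
\end{proof}

It remains to fill a boundary layer with small copies of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By the theorem of Shi--Wang--Wei, $\Omega$ has a metric $h$ with $R_h>0$
and $h|_{T\partial\Omega}=\gamma$. Choose a boundary chart with values in
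$\R^n_+$ in which $h=e$ at the origin. With $\varepsilon$ as in
Lemma~\ref{lem:box}, fix $\ell>0$ so small that $\ell Q$ lies in the
chart and
\begin{equation}\label{eq:chart}
 |h_{ij}-e_{ij}|<\varepsilon,\qquad
 \ell\,|\partial h_{ij}|<\varepsilon,\qquad
 \ell^2|\partial^2h_{ij}|<\varepsilon\qquad\text{on }\ell Q .
\end{equation}

Let $N\ge1$ be an integer and $\lambda=\ell/N$. Tile the layer
$[-\ell,\ell]^{n-1}\times[0,\lambda]$ by $N^{n-1}$ boxes $p+\lambda Q$, and
parametrize each box by $\iota_p(y)=p+\lambda y$. The metric
$h_p=\lambda^{-2}\iota_p^*h$ on $Q$ has coefficients $h_{ij}(p+\lambda y)$.
Since $\lambda\le\ell$, \eqref{eq:chart} gives
$\|h_p-e\|_{C^2(Q)}<\varepsilon$. Define a metric $g$ and a positive
function $\varphi_N$ on $\Omega$ by
\[
 \iota_p^*g=\lambda^2h_p^\sharp,\qquad \varphi_N\circ\iota_p=\varphi
\]
on the boxes, and by $g=h$, $\varphi_N=1$ elsewhere. Both are smooth, and
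\eqref{eq:sharp} shows that
\begin{equation}\label{eq:boundary}
 \varphi_N^q\,g|_{T\partial\Omega}=\gamma .
\end{equation}

Multiplying a metric by $\lambda^2$ multiplies each integral in
Lemma~\ref{lem:box} by $\lambda^{n-2}$. We apply \eqref{eq:coercive} in
every box and use $R_h>0$ outside the boxes. This gives
\[
 \int_\Omega\bigl(c_n|dv|_g^2+R_gv^2\bigr)\,dV_g
 \ge\int_\Omega|dv|_g^2\,dV_g
\]
for smooth $v$ vanishing on $\partial\Omega$, and hence for all
$v\in H^1_0(\Omega)$. As $\Omega$ is connected and has nonempty boundary,
the form on the left is coercive on $H^1_0(\Omega)$. Therefore
\[
 -c_n\Delta_gu+R_gu=0,\qquad u|_{\partial\Omega}=\varphi_N
\]
has a smooth solution $u$. Testing the equation with
$\min\{u,0\}\in H^1_0(\Omega)$ shows that $u\ge0$, and the strong maximum
principle then gives $u>0$.

By \eqref{eq:conformal} and \eqref{eq:boundary}, the metric $g_N=u^qg$ is
scalar-flat and induces $\gamma$. We evaluate $\F(g_N)$ by
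\eqref{eq:energy}. By \eqref{eq:box}, each box contributes at least
$b\lambda^{n-2}$ to the right side. Outside the boxes $g=h$, so the
interior integrand is nonnegative, and $u=1$ on the boundary. Consequently
\[
 2\F(g_N)\ge N^{n-1}b\lambda^{n-2}
 -2\int_{\partial\Omega}|H_h|\,d\sigma_\gamma
 =b\,\ell^{n-2}N-2\int_{\partial\Omega}|H_h|\,d\sigma_\gamma .
\]
Since $b$, $\ell$ and $h$ do not depend on $N$, the right side tends to
$+\infty$.
\end{proof}

\end{document}
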